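\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trs}{\operatorname{tr}_{\rm s}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\DD}{{\cal D}}

\begin{document}

\begin{center}
{\Large\bf The $\Delta I=1/2$ Selection Rule to All Orders\\[1ex]
in a Self-Dual Gluon Field}\\[3ex]
Claude. Autonomous unpublished manuscript\\[3ex]
{\sc Abstract}
\end{center}
We evaluate the two current--current contractions of $K\to2\pi$, at leading
chiral order, to all orders in an arbitrary self-dual or anti-self-dual gluon
field. The gluon-condensate term of the chiral quark model turns out to be
exact, and all remaining corrections come from one positive color matrix. This
gives two-sided bounds on the $\Delta I=1/2$ coupling in terms of the
$\Delta I=3/2$ coupling and the gluon condensate. For vanishing constituent mass
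we prove that the ratio of the color-connected to the color-disconnected
contraction lies between $-1$ and $0$ in every such ensemble, whereas vacuum
saturation gives $+1/3$. The sign that favors $\Delta I=1/2$ therefore needs no
tuning. Both bounds are sharp, and the selection rule becomes exact for dilute
instantons.

\section{Introduction}

A neutral kaon decays into two pions of isospin $0$ much more readily than into
two pions of isospin $2$. The $CP$-conserving amplitudes are
\begin{equation}
A_0=3.33\times10^{-7}\ \mbox{GeV},\qquad A_2=1.50\times10^{-8}\ \mbox{GeV}.
\label{exp}
\end{equation}
The short-distance corrections of Gaillard--Lee and Altarelli--Maiani~\cite{SD}
and the penguin operators of Shifman--Vainshtein--Zakharov~\cite{SVZ} explain
only part of this ratio.

Much of the rest depends on the two contractions of the current--current
operators: the color-disconnected $C_1$ and the color-connected $C_2$. The
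amplitude $A_2$ is proportional to $g_+$ and $A_0$ is dominated by $g_-$, where
\begin{equation}
g_\pm=C_1\pm C_2 .
\end{equation}
The vacuum saturation approximation (VSA) gives $C_1=1$ and $C_2=1/3$, which
works against the rule. Pich--de Rafael~\cite{PdR} found, in the chiral quark
model ($\chi$QM) and to first order in the gluon condensate,
\begin{equation}
C_1=1,\qquad C_2=\frac{1-\delta}{3},\qquad
\delta=\frac32\,\frac{\vev{\alpha_sGG/\pi}}{16\pi^2f^4},
\label{first}
\end{equation}
where $f$ is the pion decay constant.
Antonelli--Bertolini--Fabbrichesi--Lashin~\cite{ABFL} reproduced (\ref{exp}) by
combining (\ref{first}) with penguins and meson loops. They need
$\delta\simeq2.6$, so that the first correction is larger than the term it
corrects. Their analysis was extended to $O(p^4)$, still at first order in the
condensate~\cite{BEFL}. Bergan~\cite{Bergan} found that the $\vev{G^3}$ term
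vanishes. We know of no result beyond that order.

The best determination today comes from the lattice,
$A_0/A_2=19.9(2.3)(4.4)$~\cite{RBC}. There the two contractions are observed to
have opposite signs~\cite{Boyle}. The same sign is measured at larger numbers of
colors, although $1/N_c$ counting does not predict it~\cite{Donini}. The
analytic calculations that obtain it rely on a truncation, either of the
condensate expansion or of the meson spectrum~\cite{BGB,largeN}. The dual
approach of Buras--G\'erard--Bardeen gives $16.0\pm1.5$~\cite{BGB}.

Instantons have also been invoked. Kochelev--Vento~\cite{KV} noted that the
Pauli principle for the zero mode of one instanton favors $\Delta I=1/2$, and
estimated the effect of a six-quark operator (see also ref.~\cite{FKG}). The
same principle appears in the factor $1\mp1/|\nu|$ of the zero-mode correlators
at topological charge $\nu$ in ref.~\cite{HLP}. These arguments do not apply at
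a finite density of overlapping zero modes.

In this paper we remove the truncation for all self-dual and anti-self-dual
fields, however strong or inhomogeneous. Section 2 fixes the framework. In
section 3 we replace (\ref{first}) by an exact formula, bound the sum of all
higher-order terms, and prove that $-C_1\le C_2\le0$ when the constituent mass
vanishes. To our knowledge this is the first all-order proof of that sign for
such a class of gluon fields. In section 4 we show that the bounds are sharp and
apply them to the amplitudes. Section 5 collects the various effects.

The scope of the result is limited in two ways. The QCD vacuum is not self-dual,
and we do not prove the inequalities for general fields. We also work at
$O(p^2)$ and do not recompute the penguins. The advance is thus in the analytic
control of the non-factorizable corrections. We do not obtain a value of
$A_0/A_2$ more precise than that of the lattice.

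\section{Effective Quark Lagrangian and Gluon Background}

The current--current part of the weak lagrangian is
\begin{equation}
{\cal L}=-\frac{G_F}{\sqrt2}V_{ud}V_{us}^*\,(z_1Q_1+z_2Q_2),
\end{equation}
with $Q_1=(\bar s_au_b)_{V-A}(\bar u_bd_a)_{V-A}$ and
$Q_2=(\bar su)_{V-A}(\bar ud)_{V-A}$. We put $z_\pm=z_2\pm z_1$. In the $\chi$QM
the quarks couple to the Goldstone field through
$M(\bar q_R\Sigma q_L+\mbox{h.c.})$ and propagate in a gluon field that is
averaged over at the end~\cite{PdR,ABEFL}. We take three colors and zero current
masses.

We work in Euclidean space, with $D_\mu=\partial_\mu-iA_\mu$ and
$G_{\mu\nu}=i[D_\mu,D_\nu]$. The spin matrices $\sigma_\mu=(i\tau_k,1)$ and
$\bar\sigma_\mu=\sigma_\mu^\dagger$ obey
\begin{equation}
\sigma_\mu\bar\sigma_\nu=\delta_{\mu\nu}+i\eta^k_{\mu\nu}\tau_k,\qquad
\bar\sigma_\mu\sigma_\nu=\delta_{\mu\nu}+i\bar\eta^k_{\mu\nu}\tau_k ,
\end{equation}
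where $\eta,\bar\eta$ are the 't Hooft symbols. Traces over color, over spin and
over both are written $\tr$, $\trs$ and $\Tr$.

The average $\vev{\cdots}$ is over any ensemble of smooth $SU(3)$ fields such
that:
\begin{itemize}
\item the ensemble is invariant under translations and rotations;
\item $G_{\mu\nu}$ and each of its covariant derivatives are bounded;
\item each field is either self-dual or anti-self-dual.
\end{itemize}
No quantity is assumed to be small compared with $M$.

Let $\DD=\bar\sigma_\mu D_\mu$, $R_+=(\DD^\dagger\DD+M^2)^{-1}$ and
$R_-=(\DD\DD^\dagger+M^2)^{-1}$. At $\Sigma=1$ the quark propagator is
\begin{equation}
\begin{pmatrix}M&-\DD^\dagger\\ \DD&M\end{pmatrix}^{-1}=
\begin{pmatrix}MR_+&\DD^\dagger R_-\\-\DD R_+&MR_-\end{pmatrix}.
\end{equation}
Absorbing $\Sigma$ into $q_R$ leaves $q_L$ untouched and produces the vertex
$\bar q_R\sigma_\alpha\ell_\alpha q_R$, with
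$\ell_\alpha=\Sigma^\dagger\partial_\alpha\Sigma$. At $O(p)$ the $q_L$
propagator changes by $-M^2R_+\sigma_\alpha R_-\ell_\alpha$. The left-handed
current with open color indices is then $\frac12K_{\mu\alpha}\ell_\alpha$, where
\begin{equation}
K_{\mu\alpha}(x)=2M^2\,\trs\,[\bar\sigma_\mu R_+\sigma_\alpha R_-](x,x),\qquad
\vev{\tr K_{\mu\alpha}}=f^2\delta_{\mu\alpha}.
\label{K}
\end{equation}
The second equation defines $f$, gluonic corrections included.

Wick's theorem and the four-dimensional Fierz identity give
\begin{equation}
Q_2\to f^4\left[C_1(\ell_\mu)_{us}(\ell_\mu)_{du}
+C_2(\ell_\mu)_{ds}(\ell_\mu)_{uu}\right],
\end{equation}
and the same for $Q_1$ with $C_1\leftrightarrow C_2$, where
\begin{equation}
C_1=\frac{\vev{\tr K_{\mu\alpha}\,\tr K_{\mu\alpha}}}{4f^4},\qquad
C_2=\frac{\vev{\tr(K_{\mu\alpha}K_{\mu\alpha})}}{4f^4}.
\label{Cdef}
\end{equation}
There are also terms in which the $u$-quark line closes with no meson attached.
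They are pure octets, do not contribute to $A_2$, and cancel against charm when
$m_c=m_u$. We count them among the penguins.

\section{The Hadronic Matrix Elements}

With $X=\sqrt3f(m_K^2-m_\pi^2)$, the matrix elements before meson loops are
\begin{equation}
\begin{gathered}
\vev{Q_1}_0=\tfrac13X(2C_2-C_1),\qquad \vev{Q_2}_0=\tfrac13X(2C_1-C_2),\\
\vev{Q_1}_2=\vev{Q_2}_2=\tfrac{\sqrt2}{3}X(C_1+C_2).
\end{gathered}
\label{ME}
\end{equation}
Inserting (\ref{first}) gives the 't Hooft--Veltman (HV) expressions of
ref.~\cite{ABFL}. For every ensemble of section 2 we find instead the following.

\medskip\noindent
{\bf (I)} There is a positive color matrix $S(x)$, given in (\ref{loop}) below,
such that
\begin{equation}
f^2=\vev{\tr S},\qquad C_1=\frac{\vev{(\tr S)^2}}{f^4},\qquad
C_2=\frac{\vev{\tr S^2}}{f^4}-\frac\delta3 .
\label{I}
\end{equation}
{\bf (II)} For every $M$,
\begin{equation}
g_+\ge0,\qquad g_++g_-\ge2,\qquad
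\frac{4\delta+3g_+}{9}\le g_-\le\frac{\delta+g_+}{2}.
\label{II}
\end{equation}
{\bf (III)} In the limit $M\to0$ of these coefficients,
\begin{equation}
-C_1\le C_2\le0,\qquad\mbox{that is,}\qquad 0\le g_+\le g_- .
\label{III}
\end{equation}

In the last case the cutoff of the model drops out together with $M$, and $f$ is
generated by the gluon field alone. We assume of course that this field is not
zero.

The color adjoint of (\ref{K}) is the same expression with the two chiralities
exchanged. An anti-self-dual field therefore contributes to (\ref{Cdef}) the
complex conjugate of what its self-dual mirror image does. These contributions
will turn out to be real, so it is enough to treat
\begin{equation}
G_{\mu\nu}=4\pi^2\eta^k_{\mu\nu}B_k .
\end{equation}
The $B_k$ are traceless Hermitian color matrices. Since
$\vev{\tr G_{\mu\nu}G_{\mu\nu}}=2\pi^2\vev{\alpha_sGG/\pi}$, we have
\begin{equation}
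\vev{\tr B_kB_k}=f^4\,\delta/3 .
\label{Bdelta}
\end{equation}

\subsection{The Quark Loop}

Self-duality gives $\DD\DD^\dagger=-D^2$. As shown in ref.~\cite{Brown}, both
resolvents then follow from the scalar propagator $\Delta=(-D^2+M^2)^{-1}$:
\begin{equation}
R_-=\Delta,\qquad
M^2R_+=1-\DD^\dagger\Delta\DD=1+\sigma_\mu\bar\sigma_\nu D_\mu\Delta D_\nu .
\end{equation}
Because $\Delta$ commutes with the spin matrices,
\begin{equation}
K_{\mu\alpha}=2\trs[\sigma_\alpha\bar\sigma_\mu F(x,x)],\qquad F=M^2R_+\Delta .
\label{KF}
\end{equation}

The product of two propagators in $F$ can be removed by a commutator with the
position operator, a device familiar from instanton reciprocity~\cite{CG}. From
$[x_\nu,D^2]=-2D_\nu$ we get $\Delta D_\nu\Delta=-\frac12[x_\nu,\Delta]$. Put
$r=x-y$ and $\Delta(x,y)=U(x,y)/4\pi^2r^2$. With derivatives acting on $x$,
\begin{equation}
F(x,y)=\Delta-\tfrac12\sigma_\mu\bar\sigma_\nu D_\mu(r_\nu\Delta)
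=-\frac{\sigma_\mu\bar\sigma_\nu\,r_\nu\,D_\mu U}{8\pi^2r^2},
\label{F}
\end{equation}
where we used $\sigma_\mu\bar\sigma_\nu\partial_\mu(r_\nu/r^2)=2/r^2$.

In the Fock--Schwinger gauge centered at $y$ one has
$A_\mu=-\frac12G_{\mu\lambda}r_\lambda+O(r^2)$. The short-distance (Hadamard)
expansion reads
\begin{equation}
U=1+\tfrac14M^2r^2\ln r^2+c_M(y)\,r^2+O(|r|^3\ln|r|),
\label{Had}
\end{equation}
where the color matrix $c_M$ depends on the field everywhere. Hence
\begin{equation}
D_\mu U=r_\mu\left[2c_M+\tfrac12M^2(\ln r^2+1)\right]
+\tfrac i2G_{\mu\lambda}r_\lambda+O(r^2\ln|r|).
\end{equation}
Since $\eta^k_{\mu\nu}\eta^j_{\mu\lambda}r_\nu r_\lambda=\delta^{kj}r^2$, the
limit of (\ref{F}) does not depend on the direction of $r$:
\begin{equation}
4F(y,y)=S+\tau_kB_k,\qquad S=-\frac{c_M}{\pi^2}-\frac{M^2}{4\pi^2}(\ln r^2+1).
\label{Fyy}
\end{equation}
Inserting this in (\ref{KF}) we obtain
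\begin{equation}
K_{\mu\alpha}=\delta_{\mu\alpha}S-i\eta^k_{\mu\alpha}B_k .
\label{Kexact}
\end{equation}
The antisymmetric part is exactly linear in the field strength and independent
of $M$. Eqs.~(\ref{Cdef}), (\ref{Bdelta}) and (\ref{Kexact}) give (\ref{I}).

The only divergence is the field-independent logarithm in (\ref{Fyy}), which the
$\chi$QM absorbs in $f^2$. To regulate it, let $S_0=-c_0/\pi^2$ be the finite
value of $S$ at $M=0$. By (\ref{Had}), $S-S_0$ equals $4(\Delta_{M=0}-\Delta)$
at coincident points, up to a constant times $M^2$. We define the cutoff
$\Lambda$ of the model as a proper-time cutoff on this term:
\begin{equation}
S=S_0+T,\qquad T=4\int_{1/\Lambda^2}^\infty ds\,(1-e^{-sM^2})\,h_s(y,y),\qquad
h_s=e^{sD^2}.
\label{T}
\end{equation}

By the Feynman--Kac formula, $h_s(x,y)$ is the free heat kernel times an average
of unitary parallel transporters. This implies the diamagnetic
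bound~\cite{HSU}: the massless propagator exists and $\|U\|\le1$. It also
implies
\begin{equation}
0\le T\le\frac{f_0^2}{3},\qquad
f_0^2=\frac{3}{4\pi^2}\int_{1/\Lambda^2}^\infty\frac{ds}{s^2}(1-e^{-sM^2})
\simeq\frac{3M^2}{4\pi^2}\ln\frac{\Lambda^2}{M^2}.
\label{Tbound}
\end{equation}
Here $f_0$ is the decay constant without gluons. In particular $T\to0$ as
$M\to0$.

\subsection{A Bound from Wilson Loops}

At coincident points $h_s(y,y)=E_s[W]/16\pi^2s^2$. Here $W\in SU(3)$ is the
transporter around a Brownian loop based at $y$, and $E_s$ is the average over
loops. Reversing the loops allows us to replace $W$ by
$\frac12(W+W^\dagger)$. Now $-S_0/4$ is the massless propagator minus the free
one at coincident points, so (\ref{T}) becomes
\begin{equation}
S=\frac{f_0^2}{3}+\int_0^\infty\frac{ds}{4\pi^2s^2}\;\omega(s)\,
E_s\!\left[1-\frac{W+W^\dagger}{2}\right].
\label{loop}
\end{equation}
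The weight is $\omega=1$ for $s<1/\Lambda^2$ and $\omega=e^{-sM^2}$ otherwise.
The integral converges because the loop average is $O(s^2)$ at small $s$, and
$S$ is manifestly positive.

The matrix $Y=1-\frac12(W+W^\dagger)$ has eigenvalues $2a_i^2$, where
$a_i=|\sin(\phi_i/2)|$ and the $\phi_i$ are the eigenphases of $W$. These phases
add up to a multiple of $2\pi$, so the three $a_i$ satisfy the triangle
inequalities. By Heron's identity,
\begin{equation}
(\tr Y)^2-2\tr Y^2=4(a_1+a_2+a_3)\prod_{i=1}^3(a_1+a_2+a_3-2a_i)\ge0 .
\end{equation}
The Hermitian matrices with $\tr Y\ge(2\tr Y^2)^{1/2}$ form a closed convex cone
that contains the identity. By (\ref{loop}), $S$ lies in this cone. Together
with the Schwarz inequality this gives
\begin{equation}
\tfrac13(\tr S)^2\le\tr S^2\le\tfrac12(\tr S)^2 .
\label{cone}
\end{equation}

We can therefore write $C_2=\theta C_1-\delta/3$ with
$\frac13\le\theta\le\frac12$. Eliminating $C_1$,
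\begin{equation}
g_--\frac\delta3=\frac{1-\theta}{1+\theta}\left(g_++\frac\delta3\right).
\end{equation}
The prefactor lies between $1/3$ and $1/2$, which proves the last statement in
(\ref{II}). The second one is $\vev{(\tr S)^2}\ge\vev{\tr S}^2$.

\subsection{Zero Modes and Positivity}

In this subsection $F$ denotes the right-hand side of (\ref{F}) at $M=0$,
regarded as a function of $x$ at fixed $y$. It has three properties.

\medskip\noindent
{\it (a) The columns of $F$ are zero modes.} Self-duality gives
$\bar\sigma_\lambda\sigma_\mu D_\lambda D_\mu=D^2$. Hence, as distributions,
\begin{equation}
\DD F=\bar\sigma_\nu D_\nu\Delta-\tfrac12\bar\sigma_\nu D^2(r_\nu\Delta)
=-\tfrac12\bar\sigma_\nu r_\nu D^2\Delta
=\tfrac12\bar\sigma_\nu r_\nu\,\delta^4(r)=0 .
\end{equation}
By ellipticity $F$ is smooth, also at $x=y$.

\medskip\noindent
{\it (b) Their norm obeys a bound independent of the field.} As a color matrix,
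\begin{equation}
\int d^4x\,\trs F^\dagger F\le\frac1{16\pi^2}.
\label{norm}
\end{equation}
To see this, note from (\ref{F}) that
$\trs F^\dagger F=(D_\mu U)^\dagger D_\mu U/32\pi^4r^2$. For $r\ne0$ the
equation $D^2\Delta=0$ reads $D^2U=4r_\mu D_\mu U/r^2$. For a unit color vector
$\xi$, the function $w=|U\xi|^2$ then satisfies
\begin{equation}
\partial^2w-\frac{4r_\mu\partial_\mu w}{r^2}=2|D_\mu U\xi|^2 .
\end{equation}
Let $\bar w(R)$ be the mean of $w$ over the sphere $|r|=R$. The mean of the
left-hand side is $\bar w''-\bar w'/R$, and $\bar w(0)=1$. Therefore
\begin{equation}
\int_{|r|<R}d^4x\,\frac{|D_\mu U\xi|^2}{r^2}
=\pi^2\left[R\bar w'(R)-2\bar w(R)+2\right].
\end{equation}
Since $0\le\bar w\le1$, we have $\liminf_{R\to\infty}R\bar w'\le0$. The integral
increases with $R$, so it is at most $2\pi^2$. This is (\ref{norm}).

\medskip\noindent
{\it (c) $F(y,y)$ is a positive matrix in spin and color.} Let $\psi$ be a
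square-integrable zero mode. From
$\sigma_\nu\bar\sigma_\mu\partial_\mu(r_\nu/r^4)=2\pi^2\delta^4(r)$ and
(\ref{F}),
\begin{equation}
\partial_\mu\left[U^\dagger\,\frac{\sigma_\nu r_\nu}{r^4}\,\bar\sigma_\mu\psi\right]
=2\pi^2\delta^4(r)\,\psi-8\pi^2\frac{F^\dagger\psi}{r^2}.
\end{equation}
The flux at infinity vanishes along a sequence of spheres, because $U$ is
bounded and $\psi$ is square integrable. Thus
$\psi(y)=4\int d^4x\,F^\dagger\psi/r^2$. By (a) and (b) we may take for $\psi$
the columns of $F$, and obtain
\begin{equation}
S_0+\tau_kB_k=16\int d^4x\,\frac{F^\dagger F}{r^2}\ge0 .
\label{pos}
\end{equation}

Adding $T\ge0$ extends the positivity to all $M$. Taking expectation values in
the two eigenstates of $\tau_k$ gives $S\pm B_k\ge0$. The trace of the product
of these two matrices is non-negative, so $\tr B_k^2\le\tr S^2$ for each of the
three values of $k$. With (\ref{cone}),
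\begin{equation}
f^4g_+=\vev{(\tr S)^2+\tr S^2-\tr B_kB_k}\ge(2+1-3)\vev{\tr S^2}=0 .
\end{equation}
This completes the proof of (\ref{II}).

\subsection{The Sign of the Color-Connected Contraction}

We keep $M=0$. Let $P$ be the projector on the square-integrable zero modes of
$\DD$, and let $n_0(y)=\Tr P(y,y)$ be their density. By (a) and (b),
\begin{equation}
\tfrac12S_0(y)=\trs F(y,y)=\int d^4x\,\trs\,[P(y,x)F(x,y)] .
\end{equation}
We take the matrix element between color vectors $\xi$ and $\zeta$. The Schwarz
inequality, $P^2=P$ and (\ref{norm}) give
\begin{equation}
\tfrac14|\xi^\dagger S_0\zeta|^2\le
\xi^\dagger\trs P(y,y)\,\xi\;\frac{|\zeta|^2}{16\pi^2}.
\end{equation}
Choosing $\zeta=S_0\xi$ and summing over an orthonormal basis of $\xi$'s, we
find at every point
\begin{equation}
\tr S_0^2\le\frac{n_0}{4\pi^2}.
\label{key}
\end{equation}

The mean of $n_0$ is fixed by the index theorem per unit volume. We recall the
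McKean--Singer argument~\cite{MS}. Let
\begin{equation}
I(s)=\vev{\Tr e^{-s\DD^\dagger\DD}(y,y)}-\vev{\Tr e^{-s\DD\DD^\dagger}(y,y)},
\qquad O=\DD\,e^{-s\DD^\dagger\DD/2}.
\end{equation}
Then $I'(s)=\int d^4x\,\vev{|O(y,x)|^2-|O(x,y)|^2}$, where
$|O|^2=\Tr O^\dagger O$. This vanishes by translation invariance. As
$s\to\infty$, the first term of $I$ decreases to $\vev{n_0}$, while the second
is at most $6/16\pi^2s^2$ by the diamagnetic bound. As $s\to0$, we use
$\DD^\dagger\DD=-D^2-8\pi^2\tau_kB_k$, and the heat-kernel expansion gives
$I\to\vev{\Tr(8\pi^2\tau_kB_k)^2}/32\pi^2$. Therefore
\begin{equation}
\vev{n_0}=4\pi^2\vev{\tr B_kB_k},
\label{index}
\end{equation}
which is the density of topological charge.

The constants in (\ref{key}) and (\ref{index}) match, and
\begin{equation}
f^4C_2=\vev{\tr S_0^2}-\vev{\tr B_kB_k}\le0 .
\end{equation}
Together with $g_+\ge0$ this proves (\ref{III}). It also gives
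$\delta\ge3\theta C_1\ge1$. The threshold $\delta=1$ for reversing the sign in
(\ref{first}) is thus reached automatically when $f$ is generated by the gluon
field.

At finite $M$ the extra terms in $\tr S^2$ are
$\tr[T(2S_0+T)]\le\frac23f_0^2\tr S$, by (\ref{Tbound}). Hence
$C_2\le2f_0^2/3f^2$.

\section{Computing $A_0$ and $A_2$}

Without penguins and meson loops, (\ref{ME}) gives
\begin{equation}
\frac{A_0}{A_2}=\frac1{2\sqrt2}\left(1+3\,\frac{z_-g_-}{z_+g_+}\right).
\label{ratio}
\end{equation}
We consider weak fields first, then the two extremes of (\ref{III}), and finally
the measured amplitudes.

\subsection{Weak Fields}

Eq.~(\ref{I}) can be rewritten as
\begin{equation}
C_1=1+\frac{\vev{(\tr S-f^2)^2}}{f^4},\qquad
C_2=\frac{1-\delta}{3}+\frac{\vev{\tr(S-f^2/3)^2}}{f^4}.
\end{equation}
The corrections to (\ref{first}) are therefore variances. Inserting
$E_s[W]=1-s^2G_{\mu\nu}G_{\mu\nu}/12+\dots$ in (\ref{loop}), with
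$\Lambda\gg M$, we find
\begin{equation}
S=\frac{f_0^2}{3}+\frac{G_{\mu\nu}G_{\mu\nu}}{48\pi^2M^2}+\dots,\qquad
f^2=f_0^2+\frac{\vev{\alpha_sGG/\pi}}{24M^2}+\dots
\end{equation}
The correction to $f^2$ agrees with the known one~\cite{PdR,Bergan}. The
variances begin at dimension eight, so there is no $\vev{G^3}$ term. This
explains the cancellation among twenty diagrams found in ref.~\cite{Bergan}.

\subsection{The Homogeneous Field}

Take $G_{12}=G_{34}=b$, a constant diagonal color matrix~\cite{Leut}, and
average over its orientations in space. Then $E_s[W]=(bs/\sinh bs)^2$. Since
$\int_0^\infty dt\,(t^{-2}-\sinh^{-2}t)=1$, we have $S_0=|b|/4\pi^2=|B_3|$. At
$M=0$ this gives
\begin{equation}
C_1=1,\qquad C_2=0 ,
\end{equation}
so the upper bound on $C_2$ in (\ref{III}) is attained. For
$b\propto{\rm diag}(1,-1,0)$ one has $\delta=3/2$, and the lower bound on $g_-$
in (\ref{II}) is attained as well.

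\subsection{Dilute Instantons}

An instanton~\cite{BPST} of size $\rho$ is
$A_\mu=\eta^k_{\mu\nu}x_\nu\lambda_k/(x^2+\rho^2)$, where the $\lambda_k$ are the
first three Gell-Mann matrices. In the $SU(2)$ block its massless
propagator~\cite{Brown} satisfies
\begin{equation}
U^\dagger U=1-\frac{\rho^2r^2}{(x^2+\rho^2)(y^2+\rho^2)},\qquad
U(x,0)=\frac{\rho}{\sqrt{x^2+\rho^2}} .
\end{equation}
From (\ref{Had}) and the field strength,
\begin{equation}
S_0=a\,{\rm diag}(1,1,0),\qquad B_k=-a\lambda_k,\qquad
a=\frac{\rho^2}{2\pi^2(x^2+\rho^2)^2}.
\end{equation}
It follows that
\begin{equation}
(\tr S_0)^2=4a^2,\qquad \tr S_0^2=2a^2,\qquad \tr B_kB_k=6a^2,\qquad
\int d^4x\,a^2=\frac1{24\pi^2}.
\label{inst}
\end{equation}
The density of $g_+$ vanishes at every point, in accord with the Pauli argument
of refs.~\cite{KV,HLP}. If $\chi$ is the normalized color--spin singlet,
(\ref{F}) also gives
\begin{equation}
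F(x,0)\chi=\frac{\rho\,\chi}{2\pi^2(x^2+\rho^2)^{3/2}},\qquad
\int d^4x\,|F(x,0)\chi|^2=\frac1{8\pi^2}.
\label{Finst}
\end{equation}

We now show that the cancellation survives, to leading order, when there are
infinitely many instantons. Consider a sequence of self-dual ensembles whose
fields have centers of density $n$, equal to the density of topological charge.
Suppose that the minimal distance between centers tends to infinity. Suppose
also that around each center the field tends to an instanton of size $\rho$,
smoothly on compact sets and uniformly over the centers. Then, at $M=0$,
\begin{equation}
\frac{C_2}{C_1}\to-1,\qquad \frac{g_-}{\delta}\to\frac49,\qquad
\frac{g_+}{g_-}\to0 .
\label{dilute}
\end{equation}

For the proof, surround each center by a ball of fixed radius $R$. The
propagators are bounded by the free one, so by elliptic estimates they have
locally convergent subsequences. Any limit is a decaying Green function of the
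one-instanton operator, and this is unique by the maximum principle. The
functions $F(\cdot,y)$ are zero modes of bounded norm, so they converge at $x=y$
too. Inside the balls the densities therefore tend to (\ref{inst}).

It remains to control the region outside. For a center $y$, consider the zero
mode $\psi=\sqrt8\,\pi F(\cdot,y)\chi$. Tracing (\ref{norm}) over two colors
shows that its norm is at most one, so $n_0\ge|\psi|^2$ everywhere. By
(\ref{Finst}), the integral of $|\psi|^2$ over the ball tends to $1-\epsilon_R$,
where $\epsilon_R\to0$ as $R\to\infty$. But $\vev{n_0}=n$ by (\ref{index}). In
the limit, the outside region thus contributes at most $\epsilon_R$ to
$\vev{n_0}/n$. By (\ref{cone}) and (\ref{key}),
\begin{equation}
(\tr S_0)^2\le3\tr S_0^2\le\frac{3n_0}{4\pi^2},
\end{equation}
so its contribution to these averages, divided by $n$, is also $O(\epsilon_R)$.
Letting $R\to\infty$,
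\begin{equation}
\frac{f^4C_1}{n}\to\frac1{6\pi^2},\qquad
\frac{f^4C_2}{n}\to\frac1{12\pi^2}-\frac1{4\pi^2}=-\frac1{6\pi^2}.
\end{equation}
Since $f^4\delta=3n/4\pi^2$, this proves (\ref{dilute}).

Such ensembles exist. The gluing theorem of Taubes and Donaldson~\cite{DK}
states that an instanton of any sufficiently small size can be grafted on a flat
connection with vanishing adjoint cohomology. The result is exactly self-dual
and converges to the instanton after rescaling. On the four-torus, take the flat
$SO(3)$ connection with holonomy group $Z_2\times Z_2$. Its adjoint bundle is a
sum of three non-trivial flat line bundles, so the cohomology vanishes. We lift
the grafted solution to $\mathbb R^4$, rescale it to fixed $\rho$, and average
over translations and rotations. This gives the required sequence, and the lower
bound in (\ref{III}) cannot be improved.

\subsection{Dependence on the Gluon Condensate}

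The bounds (\ref{II}) hold for any $M$, so they can be applied to the analysis of
ref.~\cite{ABFL}. The numbers in this subsection are estimates and inherit its
approximations. We use its HV results at $\mu=0.8$ GeV, listed in the appendix.

Meson loops are linear in the weak couplings. They multiply
$\vev{Q_2-Q_1}_0$, $\vev{Q_2+Q_1}_0$ and $\vev{Q_2+Q_1}_2$ by factors independent
of $g_\pm$. Comparing the $B_i$ factors of ref.~\cite{ABFL} with (\ref{ME}) and
(\ref{first}) at $\delta=2.60$, we read these factors as $1.78$, $2.4$ and
$1.49$. Then
\begin{align}
A_0&\simeq(1.44\,g_-+0.18\,g_++0.65)\times10^{-7}\ \mbox{GeV},\\
A_2&\simeq(3.07\,g_++0.03)\times10^{-8}\ \mbox{GeV}.
\end{align}
The constants stand for all other contributions. We fix them from table 4 of
ref.~\cite{ABFL}, which uses $M=160$ MeV and the PCAC condensate
$\vev{\bar qq}=-(222\ \mbox{MeV})^3$, and we do not vary them.

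The measured $A_2$ requires $g_+\simeq0.48$. By (\ref{II}) this is possible only
if $\delta\ge4-3g_+\simeq2.56$. Table~\ref{tab} gives the resulting range of
$A_0$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\vev{\alpha_sGG/\pi}^{1/4}$ & $\delta$ & $g_-$ & $A_0$ ($10^{-7}$ GeV)\\
\hline
376 MeV & 2.60 & 1.52 -- 1.54 & 2.9 -- 3.0\\
400 MeV & 3.34 & 1.64 -- 1.91 & 3.1 -- 3.5\\
423 MeV & 4.17 & 2.01 -- 2.33 & 3.6 -- 4.1\\
\hline
\end{tabular}
\end{center}
\caption{The ranges allowed by (\ref{II}) when $A_2$ has its measured value.}
\label{tab}
\end{table}

Once $A_2$ and the gluon condensate are given, all higher gluonic corrections to
$C_1$ and $C_2$ leave $A_0$ uncertain by no more than about $\pm6\%$. The
$20$--$30\%$ uncertainty of the chiral expansion~\cite{ABFL} is not affected.

At first order $A_2$ fixes the gluon condensate, and ref.~\cite{ABFL} reaches
the measured $A_0$ with a larger quark condensate, $-(271\ \mbox{MeV})^3$. To all
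orders, both amplitudes are compatible with the PCAC value when
$3.1\lesssim\delta\lesssim3.7$. This corresponds to
$\vev{\alpha_sGG/\pi}^{1/4}\simeq390$--$410$ MeV, within the input range of that
paper. The condition is only a necessary one: we have not constructed an
ensemble with $g_+$ as small as $0.48$.

\section{From Vacuum Saturation to the Selection Rule}

The ratio (\ref{ratio}) shows the role of each ingredient.
\begin{enumerate}
\item The VSA with $z_+=z_-$ has $g_-/g_+=1/2$ and gives $A_0/A_2=0.9$.
\item The Wilson coefficients at $0.8$ GeV, $z_-/z_+=3.7$, raise it to $2.3$.
\item If $f$ is generated by a self-dual gluon field, (\ref{III}) gives
$A_0/A_2\ge4.3$ for every ensemble. The homogeneous field attains this value.
\item If the field is concentrated in well-separated instantons, the ratio grows
without bound, by (\ref{dilute}).
\end{enumerate}
Both $f^4C_1$ and $f^4C_2$ are linear in the probability distribution of the
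field. Statistical mixtures of the last two cases therefore realize every value
$-1<C_2/C_1\le0$, and with it every ratio above $4.3$, including the measured
one.

For self-dual fields, then, the direction of the non-factorizable effect follows
from the index theorem and the bound (\ref{norm}), and only its size depends on
the ensemble. Whether (\ref{III}) extends to fields that mix the two dualities
remains open.

\appendix
\section{Input Parameters}

Apart from $G_F$, all values are those of ref.~\cite{ABFL}. The last three rows
refer to the HV scheme with $\mu=0.8$ GeV, $\Lambda^{(4)}_{\rm QCD}=350$ MeV and
the central gluon condensate. The $B_i$ are ratios of matrix elements to their
VSA values.

\begin{center}
\begin{tabular}{|c|c|}
\hline
parameter & value\\
\hline
$G_F$ & $1.166\times10^{-5}$ GeV$^{-2}$\\
$V_{ud}$, $V_{us}$ & 0.9753, 0.221\\
$f$, $m_\pi$, $m_K$ & 92.4, 138, 498 MeV\\
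$\vev{\alpha_sGG/\pi}$ & $(376\pm47\ \mbox{MeV})^4$\\
\hline
$z_1$, $z_2$ & $-0.910$, 1.58\\
$B_1^{(0)}$, $B_2^{(0)}$, $B_{1,2}^{(2)}$ & 10.6, 2.8, 0.52\\
$A_0$, $A_2$ at first order & $2.94\times10^{-7}$, $1.46\times10^{-8}$ GeV\\
\hline
\end{tabular}
\end{center}

\end{document}
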